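\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Displacement of polynomial roots]{A Sharp Bound on the Displacement of Polynomial Roots Under Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How far a root of a complex polynomial can move under differentiation is the subject of the conjectures of Sendov and Schmeisser, both settled in 2026. We prove one inequality that is stronger than both. Suppose that all roots lie in the closed unit disk. Fix a simple root $a$, weight each critical point $w$ in proportion to $|a-w|^{-2}$, and let $W$ be the resulting barycenter. Then the weighted mean of $|a-w|^2$ is at most $1-|W|^2$. We find all cases of equality, and show that the bound is asymptotically sharp for every position of $a$ in the disk. The inequality also strengthens the quadratic Tang--Zhang inequality, and it places a critical point in an explicit disk around any prescribed center. The proof compares two estimates for the polynomial at $W$. It covers all degrees and does not use a computer.
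\end{abstract}

\subjclass[2020]{30C15, 30C10}
\keywords{Zeros of polynomials, critical points, Sendov's conjecture, Schmeisser's conjecture, Tang--Zhang inequality}
\maketitle

\section{Introduction}\label{intro}

By the Gauss--Lucas theorem, differentiation cannot move the roots of a polynomial out of their convex hull. What happens inside the hull is more delicate. Real roots interlace with those of the derivative, and repeated differentiation produces a macroscopic flow. Steinerberger \cite{St} proposed a nonlocal equation for this flow, Hoskins and Kabluchko \cite{HK} identified the limiting distribution, and Kiselev and Tan \cite{KT} proved that the equation controls individual gaps for a class of trigonometric polynomials. See \cite{OR,J} for recent work on independent random complex roots. For an arbitrary complex polynomial there is no interlacing, and a single step can already be macroscopic: differentiating $z^n-1$ moves all roots from the unit circle to its center.

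Sendov conjectured in 1958 that this example is the worst one. That is, if all roots lie in the closed unit disk, then each of them is within distance $1$ of a critical point. This was proved for degrees up to $8$ by Brown and Xiang \cite{BX}, for large degrees by Tao \cite{T1} following D\'egot \cite{D}, and in full by Mazur \cite{Maz} with computer assistance. Tao's account \cite{T2} of that proof includes the equality case conjectured by Phelps and Rodriguez. Proofs without a computer were given later \cite{An,BM}.

Several stronger statements have been studied. Goodman, Rahman and Ratti \cite{GRR} proposed that for each root $a$ there is a critical point within $1-|a|/2$ of $a/2$; this is false \cite{Mil}. Schmeisser \cite{Sch} conjectured that every point of the convex hull of the roots is within distance $1$ of a critical point, and Zhang \cite{Z2} recently proved this, with refinements, using interval arithmetic. In another direction, Zhang \cite{Z1} gave a computer-assisted proof of the quadratic Tang--Zhang inequality
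\begin{equation}\label{TZ}
\frac1{n-1}\sum_{j=1}^{n-1}\frac1{|a-w_j|^2}\ge1,
\end{equation}
where $n$ is the degree and $w_j$ are the critical points, counted with multiplicity. Borcea's version of the problem, in which the radius of the disk is replaced by the standard deviation of the roots, was settled in \cite{Z3,BF}. See \cite{SL} for further developments.

We show that the convex hull statement and \eqref{TZ} are consequences of a single sharp inequality. For a simple root $a$, define
\begin{equation}\label{kappa}
\kappa_j=\frac{|a-w_j|^{-2}}{\sum_l|a-w_l|^{-2}},\qquad W=\sum_j\kappa_jw_j.
\end{equation}
One can think of $\kappa_j$ as the probability that differentiation sends $a$ to $w_j$. Inverse square distances between roots and critical points also form the leading part of the diffusion kernel in \cite{KT}, and they appear in Ces\`aro's proof of the Gauss--Lucas theorem (see \cite{KPPSS}). Our main result bounds the mean square length of this random step.

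\begin{theorem}\label{thm1}
Let $p$ be a polynomial of degree $n\ge2$ with all roots in the closed unit disk, and let $a$ be a simple root. Then
\begin{equation}\label{main}
\sum_{j=1}^{n-1}\kappa_j|a-w_j|^2\le1-|W|^2.
\end{equation}
Equality holds if and only if all roots lie on the unit circle and either $n=2$ or $p$ is a multiple of $z^n-a^n$.

Moreover, for every fixed $a$ with $|a|<1$, the difference of the two sides of \eqref{main} tends to zero as $n\to\infty$ for $p(z)=(z-a)(z^{n-1}-1)$.
\end{theorem}

\begin{remark}
1. The left side of \eqref{main} is the reciprocal of the left side of \eqref{TZ}. Thus the constant $1$ in \eqref{TZ} is replaced by $(1-|W|^2)^{-1}$. Sendov's theorem and its equality case follow at once.\\
2. For fixed $0<|a|<1$, the constant in Sendov's theorem is not optimal, even in the limit of large degree; see \cite{MQ}. With the term $|W|^2$ the bound is sharp at every $a$.\\
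3. We will see that \eqref{main} is equivalent to
\[
\Big|\sum_j\frac1{a-w_j}\Big|^2\le\sum_j\frac{1-|w_j|^2}{|a-w_j|^2}\;\sum_j\frac1{|a-w_j|^2}.
\]
\end{remark}

The term $|W|^2$ also allows us to move the center of Sendov's disk to any point of the plane.

\begin{theorem}\label{thm2}
Let $p$ be as in Theorem~\ref{thm1}, and let $a$ be any root of $p$. For every $\xi\in\mathbb C$ there is a critical point $w$ such that
\begin{equation}\label{off}
|w-\xi|^2\le1-2\re\big(\bar\xi(a-\xi)\big).
\end{equation}
In particular:
\begin{itemize}
\item[(i)] Every point of the closed disk with diameter $[0,a]$ is within distance $1$ of a critical point, and $a/2$ is within $\sqrt{1-|a|^2/2}$ of a critical point.
\item[(ii)] Every point $\xi$ of the convex hull $H$ of the roots is within $\sqrt{1-2|\xi|\dist(\xi,\partial H)}$ of a critical point.
\end{itemize}
\end{theorem}

Part (i) is a valid substitute for the Goodman--Rahman--Ratti conjecture. Part (ii) contains Schmeisser's conjecture, for which the priority belongs to \cite{Z2}. The result that we believe to be new is Theorem~\ref{thm1}; it uses none of the theorems quoted above except that of Gauss and Lucas.

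Several ingredients of the proof come from earlier work. The coordinates $1/(a-w_j)$, the use of reflection in the unit circle, and an integration by parts in the integral of $p'$ are from \cite{Maz,T2}. Working only with the mean and variance of these coordinates, and the bound \eqref{amgm} for a product with one factor removed, are from \cite{Z1}. The heuristic in Section~\ref{setup} is in the spirit of \cite{D,T1}. The main difference is the point at which $p$ is tested. In \cite{Maz,T2,Z1} it is the origin, and here it is $W$. The natural majorant of $|p'|$ is radially symmetric about $W$. This makes the error in the integration by parts depend on one parameter besides the degree, and the dependence on the degree turns out to be monotone.

Our results concern a single differentiation. It would be interesting to find a version of \eqref{main} that can be summed along repeated differentiation. The argument uses second moments in an essential way, and it does not address the Borcea or Tang--Zhang inequalities with exponents below $2$.

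Section~\ref{setup} reformulates \eqref{main} and explains why it should hold. Section~\ref{root} treats roots on the unit circle and degrees up to four, and prepares the remaining case. Sections~\ref{upper} and \ref{lower} estimate $|p(W)|$ from above and from below. The theorems are proved in Section~\ref{proofs}.

\section{The setup and a formal derivation of the inequality}\label{setup}

Put $m=n-1$ and $k=m/2$. We take $p$ monic, with roots $z_0=a,z_1,\dots,z_m$, where $a$ is simple. For $x\in\mathbb C^m$ write $\av x=\frac1m\sum x_j$ and $\|x\|^2=\av{|x|^2}$. Operations on vectors are performed coordinatewise. The inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\prod_l|x_l|\le\|x\|^m,\qquad
\prod_{l\ne j}|x_l|\le\Big(\frac{m\|x\|^2}{m-1}\Big)^{\frac{m-1}2}\le\sqrt e\,\|x\|^{m-1},
\end{equation}
the second bound being for $m\ge2$. Define
\[
q_j=\frac1{a-w_j},\quad Q=\|q\|,\quad C=\frac{|\av q|^2}{Q^2},\quad\lambda=1-C,\quad P=\av{(1-|w|^2)|q|^2}.
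\]
Then $0\le C\le1$, and $P\ge0$ by the Gauss--Lucas theorem.

Since $\kappa_j=|q_j|^2/(mQ^2)$, we have
\begin{equation}\label{aW}
\sum_j\kappa_j|a-w_j|^2=\frac1{Q^2},\qquad a-W=\frac{\overline{\av q}}{Q^2},\qquad Q^2|a-W|^2=C.
\end{equation}
The expression $\sum\kappa_j|z-w_j|^2-|z-W|^2$ does not depend on $z$, and at $z=a$ it equals $\lambda/Q^2$. Hence
\begin{equation}\label{radial}
\|(z-w)q\|^2=\lambda+Q^2|z-W|^2,\qquad z\in\mathbb C.
\end{equation}
Setting $z=0$ gives $P+\lambda=Q^2(1-|W|^2)$, and therefore
\begin{equation}\label{gap}
1-|W|^2-\sum_j\kappa_j|a-w_j|^2=\frac{P-C}{Q^2}.
\end{equation}
So \eqref{main} says exactly that $P\ge C$. From \eqref{radial} and \eqref{amgm} we also get
\begin{equation}\label{major}
|p'(z)|\le|p'(a)|\big(\lambda+Q^2|z-W|^2\big)^k.
\end{equation}

The location of the roots will enter through the identity
\begin{equation}\label{mob}
|1-\bar z\zeta|^2=|z-\zeta|^2+(1-|z|^2)(1-|\zeta|^2).
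\end{equation}
Put $p^*(z)=\prod_{j=0}^m(1-\bar zz_j)$, which equals $\bar z^np(1/\bar z)$ when $z\ne0$. For $|z|<1$, \eqref{mob} implies
\begin{equation}\label{refl}
|p(z)|\le\Big|\frac{z-a}{1-\bar za}\Big|\,|p^*(z)|.
\end{equation}
Evaluating $p'/p$ at $1/\bar z$, we obtain
\begin{equation}\label{logder}
n\prod_{j=1}^m(1-\bar zw_j)=p^*(z)\sum_{j=0}^m\frac1{1-\bar zz_j},
\qquad\text{where}\quad\re\frac1{1-\bar zz_j}\ge\frac1{1+|z|}.
\end{equation}

The following heuristic is not used in the proof. Let $n$ be large, with $C>0$ and $Q$ of order one. By \eqref{major}, $|p'|$ decays exponentially as we move from $a$ towards $W$, so we expect
\[
p(W)=\int_a^Wp'(z)\,dz\approx-\frac{p'(a)}{m\av q}.
\]
On the other hand, \eqref{refl}, \eqref{logder} and \eqref{amgm} give
\[
|p(W)|\le\frac{2|p'(a)|}n\,\|(1-\overline Ww)q\|^m\le\frac{2|p'(a)|}n(\lambda+P)^k.
\]
These relations are compatible only if $\lambda+P\ge1-o(1)$, that is, $P\ge C-o(1)$. To remove the error we need both estimates with sharp constants.

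\section{Preliminary estimates at the root}\label{root}

Write $r=|a|$, $\varepsilon=1-r$ and $b=1-r^2$.

\begin{lemma}\label{lempolar}
If $r=1$, then
\begin{equation}\label{bdry}
P=1+\frac2m\sum_{j=1}^m\frac{1-|z_j|^2}{|a-z_j|^2}.
\end{equation}
If $r<1$, then
\begin{equation}\label{polar}
(1+bP)^k\ge1+m\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
If $r=1$, then $(1-|z|^2)/|a-z|^2=2\re\frac a{a-z}-1$. So \eqref{bdry} follows from
\[
\sum_{j=1}^m\frac1{a-w_j}=\frac{p''(a)}{p'(a)}=2\sum_{j=1}^m\frac1{a-z_j}.
\]
If $r<1$, then \eqref{mob} gives $\|(1-\bar aw)q\|^2=1+bP$ and $|p^*(a)|\ge b|p'(a)|$. Use \eqref{amgm}, and then \eqref{logder} at $z=a$, where the term $j=0$ equals $1/b$:
\[
(1+bP)^k\ge\frac{n\prod|1-\bar aw_j|}{|p'(a)|}\ge b\Big(\frac1b+\frac m{1+r}\Big)=1+m\varepsilon.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemsmall}
Let $r<1$. Then $P>0$, and for $m\ge2$
\begin{equation}\label{pade}
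\frac1P\le\Big(1-\frac\varepsilon2\Big)\big(1+(k-1)\varepsilon\big).
\end{equation}
If $m\le3$, then $P>1$.
\end{lemma}

\begin{proof}
Positivity is clear from \eqref{polar}. For $k\ge1$, the inequalities of Jensen and Bernoulli give
\[
bP\ge(1+m\varepsilon)^{1/k}-1=2\varepsilon\int_0^1(1+sm\varepsilon)^{1/k-1}ds
\ge\frac{2\varepsilon}{(1+k\varepsilon)^{1-1/k}}\ge\frac{2\varepsilon}{1+(k-1)\varepsilon}.
\]
As $b=\varepsilon(2-\varepsilon)$, this is \eqref{pade}. Its right side is less than $1$ for $m=2,3$. For $m=1$, \eqref{polar} reads $P\ge(2+\varepsilon)/(2-\varepsilon)$.
\end{proof}

It remains to rule out the situation
\begin{equation}\label{H}
r<1,\qquad m\ge4,\qquad P\le C.
\end{equation}
We assume \eqref{H} from here through the end of Section~\ref{lower}. Then $C>0$, $k\ge2$, and \eqref{pade} yields
\begin{equation}\label{lameps}
\lambda\le1-P\le\big(k-\tfrac32\big)\varepsilon P.
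\end{equation}
The key quantity is $\eta=\lambda^k$, which bounds $|p'(W)/p'(a)|$ by \eqref{major}. It is small in all degrees.

\begin{lemma}\label{lemeta}
We have $\eta\le0.027$ and $n\eta\le4/3$.
\end{lemma}

\begin{proof}
If $m=4$, the right side of \eqref{pade} is at most $9/8$. Hence $\lambda\le1/9$ and $\eta\le1/81$.

Let $m\ge5$. We first show that
\begin{equation}\label{N}
N:=(1+C)^k>3n/4.
\end{equation}
Write $3n/4=(1+\rho)^2$, so that $\rho>1.1$ and $m=(1+8\rho+4\rho^2)/3$. If \eqref{N} fails, then by \eqref{polar} and the monotonicity of power means,
\[
1+m\varepsilon\le(1-b+bN^{1/k})^k\le(1-b+bN^{1/2})^2\le(1+b\rho)^2.
\]
Thus $m\le(1+r)\big(2\rho+(1-r^2)\rho^2\big)$. With $s=r-1/3$ we have $(1+r)(1-r^2)=\frac{32}{27}-s^2(2+s)$, and the last inequality becomes
\[
\frac13+\frac{4\rho^2}{27}\le2s\rho-(2+s)s^2\rho^2.
\]
The left side exceeds $1/2$. The right side is nonpositive if $s\le0$, and is at most $2s\rho-2s^2\rho^2\le1/2$ if $s\ge0$. This contradiction proves \eqref{N}. Since $\eta N=(1-C^2)^k\le1$, we get $n\eta\le4/3$.

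For the other bound we may assume $C<1$. The formula $x/\log(1+x)=\int_0^1(1+x)^sds$ gives
\[
\frac C{\log(1+C)}+\frac C{\log(1-C)}=\int_0^1s\int_{-C}^C(1+x)^{s-1}dx\,ds\ge\int_0^12sC\,ds=C,
\]
where we used convexity in $x$. Dividing by $kC$ and applying \eqref{N},
\[
\frac1{\log(1/\eta)}\le\frac1{\log(3n/4)}-\frac2m.
\]
The right side is at most $8/29$ provided that
\[
f(m):=\log\frac{3(m+1)}4-\frac{29m}{8m+58}\ge0.
\]
The sign of $f'$ is that of $64m^2-754m+1682$, so $f$ decreases on $[5,8]$ and increases on $[9,\infty)$. Also $f(8)>1.909-1.902$ and $f(9)>2.014-2.008$. So $f(m)>0$ for all integers $m\ge5$, and $\eta\le e^{-29/8}<0.027$.
\end{proof}

\section{Estimates at the barycenter: the upper bound}\label{upper}

Put $y=|W|$, $t=\sqrt{1-y^2}$ and $S=P+\lambda=Q^2t^2$. By \eqref{H} and Lemma~\ref{lemsmall}, $0<S\le1$; in particular $y<1$. Define
\[
T=nQ\Big|\frac{p(W)}{p'(a)}\Big|,\qquad d=\Big|\frac{W-a}{1-\overline Wa}\Big|.
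\]
By \eqref{mob} and \eqref{aW}, $d^{-2}=1+bS/C>1$. Using $b\ge\varepsilon$ and \eqref{lameps},
\[
\big(k-\tfrac32\big)bS\ge(1-P)\Big(1+\frac\lambda P\Big)\ge\lambda\Big(1+\frac\lambda C\Big)=\frac\lambda C.
\]
Therefore
\begin{equation}\label{d}
d<1,\qquad\frac1{d^2}\ge1+\frac{\lambda}{(k-\frac32)C^2}.
\end{equation}

\begin{proposition}\label{propup}
We have $T\le d$.
\end{proposition}

\begin{proof}
Suppose that $y>0$, and integrate $p'$ along the segment from $W$ to $1/\overline W$, which has length $t^2/y$. Using \eqref{major} and the variable $s=yQ|z-W|$, we find
\begin{equation}\label{pstar}
nQ\Big|\frac{p^*(W)}{p'(a)}\Big|\le y^nT+h,\qquad h:=n\int_0^{t\sqrt S}(\lambda y^2+s^2)^kds.
\end{equation}
This also holds for $y=0$, when the left side is $Q\prod|q_j|\le Q^n=h$. We claim that
\begin{equation}\label{h}
h\le1-y^n.
\end{equation}
Given this, \eqref{refl} and \eqref{pstar} imply $T\le y^nT+d(1-y^n)$, which is the proposition.

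Since $y^2+t^2=1$, convexity gives $(\lambda y^2+s^2)^k\le y^2\eta+t^{2-2k}s^{2k}$. Hence
\[
h\le Aty^2+t^3,\qquad A:=n\eta\sqrt S\le4/3.
\]
Now $1-y^n=t^2+y^2(1-y^{n-2})$ and $t^2-t^3=y^2t^2/(1+t)$. So \eqref{h} will follow from
\begin{equation}\label{At}
At-\frac{t^2}{1+t}\le1-y^{n-2}.
\end{equation}

1. The range $t\ge1/2$. Here the left side of \eqref{At} is at most $(A-1/3)t$. If $n\le12$, this is negative, because $A\le0.027n$. If $n\ge13$, it is at most $t$, while $y^2\le3/4$ implies $y^{n-2}\le y^2/2\le1-t$.

2. The range $t\le1/2$. Now $W$ is close to the unit circle, and this limits the size of $\varepsilon$. Indeed, $\varepsilon\le1-y+|a-W|$, so by \eqref{aW}
\[
\varepsilon\sqrt S\le\frac{t^2}{1+y}+t\sqrt C\le1.27\,t.
\]
For fixed $\eta>0$, the expression $k(\eta^{-1/k}-1)$ decreases in $k$. As $k\ge2$ and $\eta<1/36$,
\[
kC\lambda^{k-1}=k\big(\eta^{1-1/k}-\eta\big)\le2(\sqrt\eta-\eta)\le\frac5{18},
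\]
and this is also true for $\eta=0$. By \eqref{lameps} we have $\eta\le(k-\frac32)\varepsilon C\lambda^{k-1}$, and $n(k-\frac32)/k\le n-2$. Setting $x=(n-2)t^2/2$, we obtain
\[
At\le\frac5{18}(n-2)\cdot1.27\,t^2\le0.71\,x.
\]
Also, $4t/3-t^2/(1+t)$ is increasing and equals $1/2$ at $t=1/2$. Thus the left side of \eqref{At} is at most $\min(1/2,\,0.71x)$. The function $1-e^{-x}$ is concave and increasing, and equals $1/2$ at $x=\log2$. Since $1/(2\log2)>0.72$,
\[
\min(1/2,\,0.71x)\le1-e^{-x}\le1-(1-t^2)^{(n-2)/2}=1-y^{n-2}.\qedhere
\]
\end{proof}

\section{Estimates at the barycenter: the lower bound}\label{lower}

For $l\ge2$ and $0\le u<1$, define the function $R_l$ by
\begin{equation}\label{R}
R_l(u^l)=2l(1-u)\int_0^1\tau\big(u+(1-u)(1-\tau)^2\big)^{l-1}d\tau.
\end{equation}
The next statement makes precise the approximation for $p(W)$ in Section~\ref{setup}.

\begin{proposition}\label{proplow}
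We have
\[
\sqrt C\,T\ge1-\lambda K,\qquad K:=\eta+\sqrt e\,R_k(\eta).
\]
\end{proposition}

\begin{proof}
Let $v=(a-W)q$. By \eqref{aW},
\[
\av v=\|v\|^2=C,\qquad\|v-C\|^2=C\lambda.
\]
For $0\le\tau\le1$ put $Y=1-\tau v$, $F=\prod_lY_l$ and $F_j=\prod_{l\ne j}Y_l$. Then $\|Y\|^2=\lambda+C(1-\tau)^2$ and $F(\tau)=p'(a+\tau(W-a))/p'(a)$. Since $p(a)=0$,
\begin{equation}\label{F}
nC\Big|\int_0^1F\,d\tau\Big|=\sqrt C\,T,\qquad|F(1)|\le\eta.
\end{equation}
From $F'=-\sum v_jF_j$ and $F=Y_jF_j$ we get
\begin{equation}\label{ibp}
\big((1-\tau C)F\big)'+nCF=\sum_j\big(CY_j-(1-\tau C)v_j\big)F_j=\sum_j(C-v_j)F_j.
\end{equation}
If $\lambda=0$, the right side vanishes. Otherwise $\|Y\|>0$, and we set $c=\av Y/\|Y\|^2$. This is a real number, and
\[
\|1-cY\|^2=1-\frac{\av Y^2}{\|Y\|^2}=\frac{\tau^2C\lambda}{\|Y\|^2}.
\]
Because $\sum_j(C-v_j)Y_jF_j=F\sum_j(C-v_j)=0$, we may insert the factor $1-cY_j$ in each term on the right side of \eqref{ibp}. Then \eqref{amgm} and the Cauchy--Schwarz inequality give
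\[
\Big|\sum_j(C-v_j)F_j\Big|\le\sqrt e\,m\|Y\|^{m-1}\|v-C\|\,\|1-cY\|=\sqrt e\,mC\lambda\,\tau\|Y\|^{m-2}.
\]
By \eqref{R}, the integral of this bound over $[0,1]$ is $\sqrt e\,\lambda R_k(\eta)$. Integrating \eqref{ibp}, we arrive at
\[
\Big|\lambda F(1)-1+nC\int_0^1F\,d\tau\Big|\le\sqrt e\,\lambda R_k(\eta),
\]
and \eqref{F} completes the proof.
\end{proof}

To bound $K$ in all degrees it is enough to compute two integrals.

\begin{lemma}\label{lemK}
We have $K<7/8$. If $k\ge3$, then $K<0.7$. If $k\ge3$ and $\eta\le0.16^3$, then $K<1/2$.
\end{lemma}

\begin{proof}
The substitution $\omega=(u+(1-u)(1-\tau)^2)^l$ in \eqref{R} gives
\[
R_l(\eta)=\int_\eta^1\Bigg(\sqrt{\frac{1-\eta^{1/l}}{\omega^{1/l}-\eta^{1/l}}}-1\Bigg)d\omega.
\]
If $k\ge l$, the function $x^{l/k}$ is concave, so
\[
\frac{\omega^{1/k}-\eta^{1/k}}{1-\eta^{1/k}}\ge\frac{\omega^{1/l}-\eta^{1/l}}{1-\eta^{1/l}},\qquad\eta\le\omega\le1.
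\]
Hence $R_k(\eta)\le R_l(\eta)$. Directly from \eqref{R},
\[
R_2(u^2)=\frac{1+4u-5u^2}3,\qquad R_3(u^3)=\frac{1+2u+8u^2-11u^3}5.
\]
Both polynomials increase on $[0,0.3]$, and
\[
R_2(1/36)<0.51,\qquad R_3(0.3^3)<0.405,\qquad R_3(0.16^3)<0.296.
\]
The three claims follow, since $\sqrt e<1.65$ and $\eta\le0.3^3<1/36$ by Lemma~\ref{lemeta}.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that \eqref{H} holds. Propositions~\ref{propup} and \ref{proplow} give
\begin{equation}\label{final}
1-\lambda K\le d\sqrt{1-\lambda}.
\end{equation}
Since $d<1$ and $0<\sqrt{1-\lambda}\le1-\lambda/2$, this forces $\lambda>0$ and $K>1/2$. The left side of \eqref{final} is positive by Lemma~\ref{lemK}. Squaring and using \eqref{d},
\begin{equation}\label{final2}
\Big(1+\frac\lambda{(k-\frac32)C^2}\Big)(1-\lambda K)^2-(1-\lambda)\le0.
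\end{equation}

First let $m=4$ or $m=5$. Then $(k-\frac32)C^2\le1$ and $K<7/8$. Also $\lambda\le1/4$, because $\lambda^{5/2}\le\eta<1/32$. So the left side of \eqref{final2} is at least
\[
(1+\lambda)\Big(1-\frac{7\lambda}8\Big)^2-(1-\lambda)=\frac\lambda{64}\big(16-63\lambda+49\lambda^2\big)>0,
\]
a contradiction.

Now let $m\ge6$. As $K>1/2$, Lemma~\ref{lemK} shows that $\eta>0.16^3$, and so $k\log(1/\lambda)<5.5$. Since $\log(1/\lambda)\ge C/(1-C/2)$,
\[
\big(k-\tfrac32\big)C^2\le5.5\,C-4.25\,C^2<2.
\]
Moreover $K<0.7$. The left side of \eqref{final2} is therefore at least
\[
(1+0.5\lambda)(1-0.7\lambda)^2-(1-\lambda)=\lambda\big(0.1-0.21\lambda+0.245\lambda^2\big).
\]
The quadratic factor has negative discriminant, so this is positive, and we again have a contradiction.

Thus \eqref{H} is impossible. Together with Lemma~\ref{lemsmall}, this shows that $P>C$ whenever $|a|<1$. If $|a|=1$, then $P\ge1\ge C$ by \eqref{bdry}. In view of \eqref{gap}, inequality \eqref{main} is proved.

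Equality holds exactly when $|a|=1$ and $P=C=1$. By \eqref{bdry} and the definition of $C$, this means that all roots are on the unit circle and all critical points coincide. For $n=2$ the second condition is automatic. For $n\ge3$ it says that $p=(z-w_1)^n-(a-w_1)^n$. The roots then form a regular polygon centered at $w_1$, and they lie on the unit circle exactly when $w_1=0$.

Finally, fix $|a|<1$ and let $p=(z-a)(z^{n-1}-1)$. As $n\to\infty$, we have $p'\to-1$ uniformly on compact subsets of the open unit disk. Hence $\min_j|w_j|\to1$, and so $P\to0$. Since $Q\ge1/2$, the difference in \eqref{gap} is at most $4P$, and it tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $a$ is a multiple root, take $w=a$. The right side of \eqref{off} then exceeds the left side by $1-|a|^2+|\xi|^2\ge0$. If $a$ is simple, Theorem~\ref{thm1} gives
\begin{align*}
\sum_j\kappa_j|w_j-\xi|^2&=\sum_j\kappa_j|w_j-a|^2-|W-a|^2+|W-\xi|^2\\
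&\le1-|W|^2-|W-a|^2+|W-\xi|^2\\
&=1-2\re\big(\bar\xi(a-\xi)\big)-|W-a+\xi|^2.
\end{align*}
So \eqref{off} holds for at least one $w_j$.

Part (i) follows from $2\re(\bar\xi(a-\xi))=|a|^2/2-2|\xi-a/2|^2$. For (ii), the case $\xi=0$ is contained in \eqref{off}. If $\xi\ne0$ and $\delta=\dist(\xi,\partial H)$, then $\xi+\delta\xi/|\xi|\in H$. A linear function attains its maximum over $H$ at a root, so some root $a$ satisfies $\re(\bar\xi(a-\xi))\ge\delta|\xi|$. We apply \eqref{off} to this root.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. An, \emph{Geometry-guided proof distillation for Sendov's conjecture}, arXiv:2609.04246.

\bibitem{BM} J. A. Borrego-Morell, \emph{An elementary proof of Sendov's conjecture via the polar--origin inequalities}, arXiv:2611.37234.

\bibitem{BF} L. Bouthat and S. Fallat, \emph{A proof of Borcea's quadratic variance conjecture}, arXiv:2610.12499.

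\bibitem{BX} J. E. Brown and G. Xiang, \emph{Proof of the Sendov conjecture for polynomials of degree at most eight}, J. Math. Anal. Appl. 232 (1999).

\bibitem{D} J. D\'egot, \emph{Sendov conjecture for high degree polynomials}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem{GRR} A. W. Goodman, Q. I. Rahman and J. S. Ratti, \emph{On the zeros of a polynomial and its derivative}, Proc. Amer. Math. Soc. 21 (1969).

\bibitem{HK} J. Hoskins and Z. Kabluchko, \emph{Dynamics of zeroes under repeated differentiation}, Exp. Math. 32 (2023).

\bibitem{J} J. Jalowy, \emph{Heat flow and repeated differentiation of polynomials with i.i.d. roots}, arXiv:2609.24867.

\bibitem{KPPSS} D. Khavinson, R. Pereira, M. Putinar, E. B. Saff and S. Shimorin, \emph{Borcea's variance conjectures on the critical points of polynomials}, arXiv:1010.5167.

\bibitem{KT} A. Kiselev and C. Tan, \emph{The flow of polynomial roots under differentiation}, Ann. PDE 8 (2022).

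\bibitem{Maz} L. Mazur, \emph{A computer-assisted proof of Sendov's conjecture}, ProofAtlas, August 5, 2026.

\bibitem{Mil} M. J. Miller, \emph{Maximal polynomials and the Ilieff--Sendov conjecture}, Trans. Amer. Math. Soc. 321 (1990).

\bibitem{OR} S. O'Rourke, \emph{Repeated differentiation of random polynomials with i.i.d. rotationally invariant roots}, arXiv:2609.23909.

\bibitem{Sch} G. Schmeisser, \emph{On Ilieff's conjecture}, Math. Z. 156 (1977).

\bibitem{St} S. Steinerberger, \emph{A nonlocal transport equation describing roots of polynomials under differentiation}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem{T1} T. Tao, \emph{Sendov's conjecture for sufficiently-high-degree polynomials}, Acta Math. 229 (2022).

\bibitem{T2} T. Tao, \emph{A digestion of the proof of Sendov's conjecture}, What's New (blog), August 12, 2026.

\bibitem{Z1} T. Zhang, \emph{Beyond Sendov's conjecture: the quadratic Tang--Zhang inequality}, arXiv:2609.19126.

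\bibitem{Z3} T. Zhang, \emph{Borcea's 2-variance conjecture}, arXiv:2610.02035.

\bibitem{Z2} T. Zhang, \emph{A proof of Schmeisser's conjecture and its refinements}, arXiv:2611.19084.

\bibitem{MQ} \emph{A positive answer to Miller's quadratic refinement of Sendov's conjecture}, arXiv:2612.11434.

\bibitem{SL} \emph{The statistical laws of polynomial differentiation: H\"older duality and a sharp quadratic inequality beyond Sendov's conjecture}, arXiv:2612.49545.

\end{thebibliography}

\end{document}
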